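# The least mass of a galaxy with a flat rotation curve in general relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study isolated, stationary, axially symmetric galaxies that rotate in one sense, using the full Einstein equations. We assume neither weak fields nor slow motion, and we allow pressure and a central black hole. We prove the following.

(i) For each orbital speed $v$, the lapse and the frame-dragging speed combine into one exactly subharmonic potential, which governs circular orbits of that speed.

(ii) A rotation curve that is flat at speed $v$ between Weyl radii $R_1$ and $R_2$, around an attractive core, requires a total mass $M\ge\frac2\pi\frac{v^2}{1+v^2}\sqrt{R_2^2-R_1^2}$.

(iii) This bound is optimal for every $v,R_1,R_2$, and it is approached by discs with no frame dragging.

The frame dragging of such a galaxy therefore cannot lower the least mass that a plateau requires, at any order in $v/c$ or $G$.

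## I. Introduction

The gas in a disc galaxy keeps a nearly constant orbital speed well beyond most of the visible mass. Newtonian gravity then calls for dark matter. In general relativity (GR) mass currents also gravitate, so one may ask whether rotation could do the same job.

Srivastava, Immirzi, Swain, Panella and Pacetti [1], following Ludwig [2], argue that it can. Starting from the Weyl metric, they propose that a gravitational Lenz law always raises the orbital speed and that finite angular momentum implies a plateau. In their Galactic fit, however, the gravitomagnetic term is chosen and not solved for.

In the linearized theory the effect has since been shown to be negligible [3–5]. Several models with large dragging rest on singular sources [4,6]. Costa and Natário [7] use the exact equations: they constrain the gravitomagnetic field by lensing observations and note that the nonlinear terms oppose attraction. Proposals based on nonlinear dragging nevertheless continue [8,9]. None of these works determines how little mass the exact theory needs for a given plateau.

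We determine that mass. In units $G=c=1$, and under the hypotheses of Theorem 4,

$$
M\ \ge\ \frac2\pi\,\frac{v^2}{1+v^2}\,\sqrt{R_2^2-R_1^2}. \tag{1}
$$

There is no error term, and the right side cannot be increased.

The Newtonian value $2v^2R/\pi$ is classical. It is the mass of Mestel's finite disc, obtained by superposing flattened homoeoids [10,11], and it underlies Lequeux's mass estimate [12]. The discs that show optimality are of the static, counter-rotating type of [13–15]. Maximum principles for the dragging rate go back to Hansen and Winicour [16]. What is new here, to our knowledge, is the identity (10) and the proof that neither dragging nor pressure can beat the static discs.

The paper is organized as follows. Section II introduces the metric and its circular orbits, and Sec. III the matter. Section IV constructs the potential. Section V proves (1) and its optimality. Section VI applies the results to the Milky Way, and Sec. VII concludes. Two appendices prove the comparison result that handles pressure.

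## II. The Weyl metric and its circular orbits

We use the general stationary, axially symmetric metric without meridional circulation,

$$
ds^2=-N^2dt^2+\frac{W^2}{N^2}(d\varphi-\omega\,dt)^2+e^{2\mu}(d\rho^2+dz^2). \tag{2}
$$

The *Weyl radius* $W$ is an invariant. It equals the coordinate $\rho$ of [1] when there is no meridional pressure. Put

$$
\nu=\ln N,\qquad A=\frac{\omega W}{N^2},\qquad r=\sqrt{\rho^2+z^2}.
$$

We call $A$ the *dragging speed*. The operators $\nabla$, $\operatorname{div}$ and $\Delta$ are the flat two-dimensional ones in $(\rho,z)$. We assume throughout:

- **(H1) Regularity.** The metric is even in $z$. For $\rho>0$ it is smooth up to the plane $z=0$ from each side, and $N>0$. The functions $N$ and $\omega$ are bounded. Also $W=\rho B$, with $B$ smooth and positive on $\mathbb R^3$. This allows a thin disc without radial stress, and horizons, which are segments of $\rho=0$.
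- **(H2) Isolation.** The matter has compact support. At infinity $\nu=-M/r+O(r^{-2})$, $\omega=O(r^{-3})$ and $B=1+O(r^{-2})$, with the corresponding decay of derivatives. Thus $M$ is the ADM mass.
- **(H3) One sense of rotation.** $\omega\ge0$.

Consider a particle on an equatorial circle, with speed $w$ relative to the observers of zero angular momentum. With $\gamma=(1-w^2)^{-1/2}$, its angular velocity, specific angular momentum and specific energy are

$$
\Omega=\frac{N^2}{W}(A+w),\qquad L=\frac{\gamma wW}{N},\qquad E=\gamma N(1+Aw).
$$

For $w>0$ we define its *orbital speed* $v$ by the invariant expression

$$
v^2=\frac{\Omega L}{E}=w\,\frac{A+w}{1+Aw}. \tag{3}
$$

This is the product of the speeds measured by zero angular momentum observers and by static observers. It increases with $w$, and $v=w$ when $A=0$.

Define

$$
\sigma=\ln\frac{W}{N^2},\qquad \alpha=e^{\sigma}d\omega=dA-A\,d\sigma .
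$$

The outward acceleration needed to keep the particle on its circle is $\frac12\partial_\rho\ln(-g_{tt}-2\Omega g_{t\varphi}-\Omega^2g_{\varphi\varphi})$, taken at fixed $\Omega$. It equals $\gamma^2f(w)$, where

$$
f(w)=(1+w^2)\,\nu_\rho+w\,\alpha_\rho-w^2\,\frac{W_\rho}{W}. \tag{4}
$$

Circular geodesics are the roots of $f$.

## III. Matter energy-momentum and the field equations

In the frame of zero angular momentum, let $\varepsilon$ be the energy density, $j$ the azimuthal momentum density, $s$ the azimuthal stress, and $\Pi$ the sum of the two meridional pressures. We need no equation of state, only:

- **(H4)** $\varepsilon+s\ge2|j|$ and $\Pi\ge0$.

The first inequality is the null energy condition in the azimuthal directions. Dust, fluids with non-negative pressure and collisionless stars all satisfy (H4).

For functions of $(\rho,z)$, write $\Box F=e^{-2\mu}W^{-1}\operatorname{div}(W\nabla F)$. Three of the Einstein equations are [17, Ch. 3]

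$$
\begin{aligned}
\Box\nu&=\tfrac12|\alpha|^2+4\pi(\varepsilon+s+\Pi),\\
\Box\ln W&=8\pi\Pi,\\
\Box\omega+2\langle d\omega,d\sigma\rangle&=-16\pi e^{-\sigma}j .
\end{aligned}\tag{5}
$$

Norms and products here are those of (2), and a thin disc is included in the sense of distributions.

The second equation gives $\Delta W\ge0$. By the maximum principle, the third gives (H3) whenever $j\ge0$ and no horizon rotates backwards (cf. [16]). So (H3) is the situation considered in [1]. Since $A=\omega e^\sigma$, Eqs. (5) also give

$$
\begin{aligned}
\Box\sigma&=-|\alpha|^2-8\pi(\varepsilon+s),\\
\Box A&=A\left(|d\sigma|^2-|\alpha|^2\right)-8\pi A(\varepsilon+s)-16\pi j .
\end{aligned}\tag{6}
$$

## IV. An exact form of Lenz's law

Fix $0<v<1$ and put

$$
k=\frac{v^2}{1+v^2}<\frac12 .
$$

For $A\ge0$, let $w=w(A)$ be the positive solution of (3), that is, of $w^2+(1-v^2)Aw-v^2=0$. It decreases from $w(0)=v$. Define

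$$
\Phi=\nu+h(A),\qquad h(A)=\int_0^A\frac{k\,dA'}{A'+w(A')}. \tag{7}
$$

Let $p=h'=k/(A+w)$ and $q=Ap=k-pw$. The quadratic for $w$ is equivalent to $p(1-w^2)=(1-2k)w$. Hence

$$
1-2q=\frac pw(1+w^2),\qquad p^2+q(1-q)=k(1-k). \tag{8}
$$

Moreover $q'=k(w-Aw')/(A+w)^2>0$.

**Theorem 1.** *On the equator,*

$$
\Phi_\rho=k\,\frac{W_\rho}{W}+\frac pw\,f(w). \tag{9}
$$

*Everywhere off the axis,*

$$
\begin{aligned}
\Box\left(\Phi-\tfrac12\ln W\right)={}&\frac{A}{q'}\,\bigl|p'\alpha+q'\,d\sigma\bigr|^2\\
&+\frac{2\pi p}{w}\Bigl[(1+w)^2(\varepsilon+s-2j)+(1-w)^2(\varepsilon+s+2j)\Bigr].
\end{aligned}\tag{10}
$$

*Consequently $\operatorname{div}(W\nabla\Phi)\ge\frac12\Delta W\ge0$.*

*Proof.* From $dA=\alpha+A\,d\sigma$ we obtain

$$
d\Phi-k\,d\ln W=(1-2q)\,d\nu+p\,\alpha-pw\,d\ln W .
$$

The first relation in (8) turns this into (9).

Next, $\Phi-\frac12\ln W=h(A)-\frac12\sigma$. By (6), applying $\Box$ gives

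$$
\left(\tfrac12-q\right)|\alpha|^2+q|d\sigma|^2+p'|\alpha+A\,d\sigma|^2+4\pi\bigl[(1-2q)(\varepsilon+s)-4pj\bigr].
$$

By the first relation in (8), the last term is the matter term of (10).

Differentiating the second relation in (8) gives $\frac12-q=-pp'/q'$. We also have $q'=p+Ap'$. The coefficients of $|\alpha|^2$, $2\langle\alpha,d\sigma\rangle$ and $|d\sigma|^2$ are therefore

$$
\tfrac12-q+p'=\frac{Ap'^2}{q'},\qquad Ap',\qquad q+A^2p'=Aq' .
$$

These form the square in (10). Both terms of (10) are non-negative, by (H3) and (H4). ∎

Equation (9) says that $\Phi$ acts as a Newtonian potential for orbits of speed $v$, with the whole gravitomagnetic force included. Equation (10) says that its source is non-negative. The dragging part $h(A)$ is $O(r^{-2})$, so

$$
\Phi=-M/r+O(r^{-2}). \tag{11}
$$

**Corollary 2.** *Everywhere off the axis,*

$$
N^2(1+A)\le1,\qquad \nu\le\Phi\le\left(1-\frac{2k}{v}\right)\nu\le0 . \tag{12}
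$$

*Proof.* The quadratic formula gives $w\ge v-\frac12(1-v^2)A$, so $A+w\ge v(1+A)$. Hence

$$
0\le h\le\frac kv\ln(1+A),\qquad \frac kv\le\frac12 .
$$

Thus $\Phi\le\frac12\ln(N^2+\omega W)$, and $\Phi$ is bounded above.

For $\delta>0$, the subsolution $\Phi+\delta\ln W$ tends to $-\infty$ at the axis. Apply the maximum principle in a large ball, let $\delta\to0$, and then let the ball grow. This gives $\Phi\le0$.

As $v\to1$ we have $h\to\frac12\ln(1+A)$, which proves the first inequality in (12). The others follow from the bound on $h$. ∎

**Corollary 3.** *If $\Pi=0$, then $\Phi$ is the Newtonian potential of a non-negative mass distribution in flat space, with total mass $M$. Wherever the relativistic rotation curve has speed $v$, this distribution has circular speed $v/\sqrt{1+v^2}$.*

*Proof.* Now $\Delta W=0$. This says that $B$ is harmonic in $\mathbb R^4$, so $B=1$ and $W=\rho$. Then $\Phi$ is subharmonic in $\mathbb R^3$ off the axis and bounded above, so it extends subharmonically across the axis. The Riesz representation and (11) give the distribution and its mass. Equation (9) gives $\rho\Phi_\rho=k$ where $f=0$. ∎

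## V. The least mass of a plateau

Let $e_1,e_2$ be equatorial points with Weyl radii $0\le R_1<R_2$. Assume $W_\rho>0$ from the axis to $e_2$, so that $W$ is a radial coordinate there. We divide the equator into the *core* (inside $e_1$), the *plateau* (from $e_1$ to $e_2$) and the *outer equator*.

We say that the plateau *supports speed $v$* if $f(w(A))\ge0$ on it. This holds if the prograde rotation curve equals $v$ there. It also holds if that curve is at least $v$, provided retrograde circular geodesics exist and the circumference $2\pi W/N$ increases outward. In that case $f$ is concave in $w$, and hence non-negative between its roots.

We call the core *attractive* if $\Phi_\rho\ge0$ on it. By (9), this means that the inward acceleration needed to hold a particle of speed $v$ on a circle is at most its special-relativistic value, $\frac{v^2}{1-v^2}W_\rho/W$. In other words, gravity does not repel the particle.

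**Theorem 4.** *Assume (H1)–(H4), and let the plateau support speed $v$.*

*(a) If the core is attractive, then*

$$
M\ge\frac{2k}{\pi}\sqrt{R_2^2-R_1^2},\qquad N(e_2)\le\left(1+\sqrt{1-R_1^2/R_2^2}\right)^{-k}. \tag{13}
$$

*(b) Suppose instead that $N\le N(e_1)$ on the core, or that the prograde rotation curve of the core is $C^1$, non-decreasing and at most $v$. Then (13) holds with $R_1$ replaced by $\hat R_1=R_1N(e_1)^{-2/v}$, provided $\hat R_1<R_2$.*

*(c) Both bounds in (a) are optimal for every $v,R_1,R_2$.*

Pressure makes $W$ non-harmonic, so flat potential theory does not apply. We use the following substitute, proved in Appendix B. Let $S$ be the equatorial segment from the axis to $e_2$, and write $\ln^+=\max(\ln,0)$.

**Proposition 5.** *Let $0<R_1<R_2$. Let $u$ be locally Lipschitz for $\rho>0$, bounded above, and satisfy $\operatorname{div}(W\nabla u)\ge\Delta W$. Suppose that*

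$$
u\le\ln^+(W/R_1)\ \text{ on } S,\ \text{ with equality at } e_2,
$$

*and that $u=\kappa-m/r+o(1/r)$ at infinity. Then*

$$
\kappa\ge\operatorname{arccosh}(R_2/R_1),\qquad m\ge\frac2\pi\sqrt{R_2^2-R_1^2}.
$$

*Proof of Theorem 4.* (a) The case $R_1=0$ follows by a limit, so let $R_1>0$. Put

$$
u=\frac{\Phi-\Phi(e_2)}{k}+\ln\frac{R_2}{R_1}.
$$

Theorem 1 gives $\operatorname{div}(W\nabla u)\ge\Delta W/(2k)\ge\Delta W$. Integrating (9) inward from $e_2$ gives $u\le\ln(W/R_1)$ on the plateau. Attractiveness then gives $u\le0$ on the core.

Proposition 5 applies with $m=M/k$ and $\kappa=\ln(R_2/R_1)-\Phi(e_2)/k$. Together with $\nu\le\Phi$, it yields (13).

(b) We first show that $\nu\le\Phi(e_1)$ on the core. Under the first alternative this is immediate.

Under the second, write $\Phi_v$ to display the parameter $v$. The second relation in (8) shows that $p$, and hence $\Phi_v$, increases with $v$. Let $v(\rho)$ be the rotation curve. By (9), $\Phi_{v(\rho)}(\rho,0)$ is non-decreasing in $\rho$. So $\nu\le\Phi_{v(\rho)}(\rho,0)\le\Phi(e_1)$ on the core.

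Now (12) gives, on the core,

$$
\Phi\le\left(1-\frac{2k}v\right)\Phi(e_1)\le\Phi(e_1)-\frac{2k}{v}\,\nu(e_1)=\Phi(e_1)+k\ln\frac{\hat R_1}{R_1}.
$$

The proof of (a) therefore applies with $\hat R_1$ in place of $R_1$.

(c) It is enough to treat $R_1>0$. Appendix A constructs the Newtonian potential $V$ of a thin disc, with parameters $R_1<\lambda$. On the equator, $0\le\rho V_\rho\le1$, and $\rho V_\rho=1$ on $(R_1,\lambda)$.

Average $k(V-V_\infty)$ with smooth weights, over inner radii in $(R_1-\delta,R_1)$ and over $\lambda\in(R_2,R_2+\delta)$. Call the result $\nu$. It is the potential of a smooth, non-negative, compactly supported surface density.

Take the static Weyl metric with this $\nu$, with $W=\rho$ and $\omega=0$. Its source is a disc with no radial stress, whose surface energy and azimuthal stress are positive multiples of $\nu_z(1-\rho\nu_\rho)$ and $\nu_z\,\rho\nu_\rho$ [13,15]. Since $0\le\rho\nu_\rho\le k<\frac12$, it consists of two equal, opposite streams of dust on timelike geodesics.

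All the hypotheses of (a) hold, and the orbital speed is exactly $v$ on $[R_1,R_2]$. By (A2), both inequalities in (13) tend to equalities as $\delta\to0$. ∎

The ADM mass includes field energy, so one might hope that the field supplies the missing mass. It does not. Komar's formula reads [17]

$$
M=M_H+\int N(\varepsilon+s+\Pi+2Aj)\,d\mathcal V ,
$$

where $M_H$ is the Komar mass of the horizons and $d\mathcal V$ is proper volume.

Suppose the matter lies outside ergoregions, so that $A\le1$. Suppose also that $j\le(\varepsilon+s+\Pi)/5$, which permits streaming at about $c/5$. By (12),

$$
N\left(1+\tfrac25A\right)\le\frac{1+\frac25A}{\sqrt{1+A}}\le1 .
$$

Therefore

$$
M_H+\int(\varepsilon+s+\Pi)\,d\mathcal V\ \ge\ M . \tag{14}
$$

The lower bound (1) thus applies to the locally measured matter and black holes.

## VI. Rotation velocity and mass of the Milky Way

In astronomical units, for $v\ll c$, inequality (1) reads

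$$
M\ge5.9\times10^{10}M_\odot\left(\frac{v}{200\ \mathrm{km/s}}\right)^2\frac{\sqrt{R_2^2-R_1^2}}{10\ \mathrm{kpc}} .
$$

The model of [1] has $M\simeq2.37\times10^{11}M_\odot$. With that mass, a plateau at 200 km/s must have $\sqrt{R_2^2-R_1^2}\lesssim40$ kpc, however the prograde currents are arranged.

No galaxy in our class has a plateau extending to infinity. Nor does finite angular momentum require one. The parameter $a=-g_{t\varphi}/g_{tt}$ of [1] is $O(1/r)$ under (H2), so it tends to zero.

The precise definition of speed matters little at galactic redshifts. If $|\nu|\le10^{-5}$, then (12) bounds the dragging speed by about 6 km/s. The speed $v_s$ seen by static observers satisfies $v_s(v_s-A)\le v^2\le v_s^2$ when $v_s\ge A$. At 200 km/s, $v^2$ and $v_s^2$ therefore agree to about 3%, and so do $\hat R_1$ and $R_1$.

Finally, [1] adds a gravitomagnetic term of about 200 km/s to the Sun's escape speed. The escape speed of a particle with zero angular momentum is $\sqrt{1-N^2}$. By (12), this is at least $\sqrt{A/(1+A)}$. A dragging speed of 200 km/s would thus force an escape speed above 7700 km/s, against the 500–550 km/s quoted in [1].

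## VII. Conclusions and future prospects

1. The gravitoelectric and gravitomagnetic forces on orbits of a given speed derive from one potential. Its source is non-negative, and its monopole is the total mass.
2. The least mass that supports a plateau is given by (1). It is the Newtonian value divided by $1+v^2/c^2$, and static discs approach it.
3. The gain from rotation proposed in [1] is therefore absent from the exact theory, for galaxies satisfying our hypotheses.

The proof uses $\omega\ge0$ in (10). It does not cover galaxies whose dragging changes sign, nor the non-isolated boundary conditions of [9]. Finding the optimal bound for an arbitrary rotation curve, or without axial symmetry, remains open.

## Appendix A: The comparison disc

For $a>0$ and $z\ge0$, define oblate spheroidal coordinates $\xi_a,\eta_a\ge0$ by

$$
a(\xi_a+i\eta_a)=\sqrt{\rho^2+(z+ia)^2}.
$$

The function $\frac2\pi\arctan\xi_a$ is harmonic in $\mathbb R^3$ off the disc of radius $a$. It vanishes on that disc and equals $1-2a/(\pi r)+O(r^{-3})$ at infinity. For $\lambda>R_1>0$, set

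$$
V=\frac2\pi\int_{R_1}^{\lambda}\frac{\arctan\xi_a}{\sqrt{a^2-R_1^2}}\,da . \tag{A1}
$$

On $z=0$ we have $V=0$ for $\rho\le R_1$. For $\rho>R_1$,

$$
\rho V_\rho=\frac2\pi\int_{R_1}^{\min(\rho,\lambda)}\frac{a\,da}{\sqrt{(a^2-R_1^2)(\rho^2-a^2)}} .
$$

This equals 1 for $\rho<\lambda$ and lies in $(0,1)$ for $\rho>\lambda$. Hence

$$
\begin{gathered}
V(\rho,0)=\ln^+(\rho/R_1)\quad(\rho\le\lambda),\qquad V=V_\infty-m_\lambda/r+O(r^{-3}),\\
V_\infty=\operatorname{arccosh}(\lambda/R_1),\qquad m_\lambda=\tfrac2\pi\sqrt{\lambda^2-R_1^2}.
\end{gathered}\tag{A2}
$$

**Monotonicity.** For $\rho,z>0$ we claim that $V_z>0$ and $0<\rho V_\rho<1$. Put $g(\tau)=(z+\tau)/\sqrt{\rho^2+(z+\tau)^2}$. Differentiation gives

$$
\partial_z\arctan\xi_a=\frac{\eta_a}{a(\xi_a^2+\eta_a^2)}>0,\qquad \rho\,\partial_\rho\arctan\xi_a=\operatorname{Im}g(ia)>0 .
$$

Also $\operatorname{Re}g(ia)>0$. Integrate $g(\tau)/\sqrt{\tau^2+R_1^2}$ around the first quadrant of the $\tau$-plane. The integrand is real on the real axis, and $g\to1$ at infinity. The imaginary part of Cauchy's theorem is

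$$
\int_{R_1}^\infty\frac{\operatorname{Im}g(ia)}{\sqrt{a^2-R_1^2}}\,da+\int_0^{R_1}\frac{\operatorname{Re}g(ia)}{\sqrt{R_1^2-a^2}}\,da=\frac\pi2 .
$$

This proves the claim.

**A chart.** Extend $V$ to $z<0$ as an *odd* function. It is then harmonic across $\{z=0,\ \rho<R_1\}$. Define

$$
X=V-\ln\frac{\rho}{R_1},\qquad Y=z-\frac2\pi\int_{R_1}^\lambda\frac{a\,\eta_a(\rho,|z|)}{\sqrt{a^2-R_1^2}}\,da
$$

on the domain $\mathcal D=\{\rho>0,\ z\ge0\}\cup\{z<0,\ X\ge0\}$. Points of $\mathcal D$ with $z<0$ have $\rho<R_1$. The difference $Y-z$ is bounded, and it is constant on the axis. Direct differentiation gives

$$
dY=\rho\,(X_z\,d\rho-X_\rho\,dz). \tag{A3}
$$

For $z\ne0$ we have $X_z>0$ and $X_\rho<0$. So $Y$ increases strictly as one moves up a level curve of $X$. These curves are of three kinds.

- For $X>0$, the curve is a graph over all $z$, and $Y$ runs through $\mathbb R$.
- For $X<0$, it starts on $z=0$ with $\rho>\lambda$, and $Y$ runs through $[0,\infty)$.
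- For $X=0$, it consists of a branch with $z<0$, the segment $[R_1,\lambda]$ and a branch with $z>0$. Here $Y$ runs through $\mathbb R$ and vanishes at $(\lambda,0)$.

The map $(X,Y)$ is also proper. It is therefore a homeomorphism of $\mathcal D$ onto

$$
\mathcal L=\{x\ge0\}\cup\{y\ge0\}.
$$

Its inverse is smooth in the interior of $\mathcal L$. It is locally Lipschitz on $\mathcal L\setminus\{0\}$, because $|\nabla X|$ is locally bounded below away from $(\lambda,0)$. Near the axis, $(e^{-X},Y)$ is a smooth chart, up to and including $\rho=0$.

## Appendix B: Proof of Proposition 5

We use standard elliptic regularity, the maximum principle and Hopf's boundary lemma [18]. We also use the fact that a non-constant quasiregular map of a plane domain is open and discrete [19]. The variables $x,y$ below are of the kind that relate axisymmetric harmonic functions to the Toda equation [20].

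Let $Q=\{\rho>0,\ z>0\}$, and define $*d\rho=dz$, $*dz=-d\rho$.

### Step 1: An auxiliary solution

For real $t$, let $u_t$ be the bounded solution of

$$
\operatorname{div}(W\nabla u_t)=\Delta W\ \text{ off } S,\qquad u_t=\ln^+(W/R_1)\ \text{ on } S,\qquad u_t\to t\ \text{ at infinity}.
$$

In $\mathbb R^3$ this is a uniformly elliptic Dirichlet problem outside a disc. Its coefficient is $B$, and its source $\Delta W/\rho$ is smooth with compact support.

The solution is continuous and even in $z$. It is smooth up to the boundary of $Q$, except at the two points of $S$ where $W=R_1$ and $W=R_2$. At distance $d$ from these points its gradient is $O(d^{-1/2})$. In this appendix, $e_1$, the core and the plateau refer to the $R_1$ of the proposition.

At infinity, $u_t=t-m(t)/r+o(1/r)$ and $\nabla u_t=O(r^{-2})$. The difference $u_1-u_0$ is the capacitary potential, with values in $(0,1)$ off $S$. So $m(t)$ increases with $t$.

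The maximum principle, with the axis treated as in Corollary 2, gives $u\le u_\kappa$. Hence $m\ge m(\kappa)$.

Put $x_t=u_t-\ln(W/R_1)$. Then $\operatorname{div}(W\nabla x_t)=0$ off $S$. The function $x_t$ is positive on the core, zero on the plateau, and has zero normal derivative on the outer equator.

Near $e_2=(\rho_2,0)$, write $\rho-\rho_2+iz=\zeta^2$ with $\operatorname{Re}\zeta\ge0$. The equation keeps its form in the $\zeta$-plane. Odd reflection across $\operatorname{Re}\zeta=0$ shows that $x_t$ is smooth in $\zeta$, so

$$
x_t=b(t)\operatorname{Re}\zeta+O(|\zeta|^2).
$$

By Hopf's lemma, $b$ is an affine function of $t$ with positive slope. Also $x_\kappa\ge u-\ln(W/R_1)\ge-C|\zeta|^2$, so $b(\kappa)\ge0$.

**Fix $t\le\kappa$ with $b(t)=0$, and write $x=x_t$.** By Hopf's lemma and unique continuation, $x$ takes both signs arbitrarily close to $e_2$.

### Step 2: The range of $(x,y)$

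We have $x>0$ near the axis, $x<0$ for large $\rho$, and $x_\rho<0$ for large $r$. It follows that $\{x>0\}$ and $\{x<0\}$ are each connected in $\{\rho>0,\ z\ge0\}$. Indeed, any further component would be bounded and would avoid the axis and $S$. After reflection it would violate the maximum principle.

Suppose $x>0$ at a point of the outer equator. A path in $\{x>0\}$ from that point to the axis separates $e_2$ from infinity. This is impossible, since $\{x<0\}$ is connected and reaches both.

Suppose $x_z<0$ at an interior point of the plateau. A path from it through $\{x<0\}$ to the distant equator separates $e_2$ from the axis. This is likewise impossible. Hence

$$
x\le0\ \text{ on the outer equator},\qquad x_z\ge0\ \text{ on the plateau}.
$$

Define $y$ on $Q$ by

$$
dy=-W{*dx},\qquad y=0\ \text{ on the outer equator}.
$$

It is continuous on $\overline Q$ and non-decreasing along the plateau. Since $dy=*dW-W{*du_t}$, we have $y=z+O(1)$. Also $y>0$ in $Q$ for large $r$.

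The map $x-iy$ is locally quasiregular, and hence open and discrete. By reflection, the same holds near interior points of the plateau and of the outer equator. In particular, $y<0$ on the plateau except at $e_2$.

The set $\{x<0,\ y<0\}$ is bounded, and $xy$ vanishes on its boundary. If it were non-empty, $xy$ would have an interior maximum there, contradicting openness. So $(x,y)$ maps $Q$ into $\mathcal L$ and, being open, into its interior.

The set $K$ where $x=y=0$ is therefore compact and countable. It consists of $e_2$ and possibly points of the outer equator.

### Step 3: Comparison with the disc

Choose $\lambda>R_1$ such that $\operatorname{arccosh}(\lambda/R_1)>t$ and $\lambda\notin W(K)$. Using Appendix A, define functions $P,Z,F$ by

$$
X(P,Z)=x,\qquad Y(P,Z)=y,\qquad F=\ln\frac WP=u_t-V(P,Z).
$$

We will show that $F\le0$.

The function $F$ is bounded, continuous, and smooth in $Q$. Both $F$ and $Z$ are smooth up to the axis, and locally $H^1$ on $\overline Q\setminus K$. On $K$ we have $F=\ln(W/\lambda)\ne0$.

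As $r\to\infty$, the point $(P,Z)$ tends to infinity with $Z\ge0$, because $W/P$ and $Z-z$ are bounded. Thus $F\to t-V_\infty<0$, and $\{F>0\}$ is bounded.

Along the equator,

$$
Z>0\ \Rightarrow\ F<0,\qquad Z<0\ \Rightarrow\ F>0. \tag{B1}
$$

To see this, consider the three parts in turn.

- On the core, $F=-V(P,Z)$, and $V$ has the sign of $Z$ there.
- On the plateau, $x=0$ and $y\le0$, so $Z\le0$. If $Z<0$, then $V<0\le u_t$.
- On the outer equator, $x\le0$ and $y=0$, so $Z=0$.

Now introduce the one-form

$$
\vartheta=*dW-dZ,\qquad d\vartheta=\Delta W\,d\rho\wedge dz .
$$

Evaluate the derivatives of $X$ at $(P,Z)$. Inverting (A3) gives

$$
dP=\frac{X_\rho\,dx+X_z\,dy/P}{|\nabla X|^2},\qquad dZ=\frac{X_z\,dx-X_\rho\,dy/P}{|\nabla X|^2}.
$$

Substituting $dy=-W{*dx}$ and $W=Pe^F$, we find

$$
\vartheta=W{*dF}+(e^F-1)\,\beta,\qquad \beta=*dP+\frac{X_z\,dx-X_\rho{*dx}}{|\nabla X|^2}. \tag{B2}
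$$

The form $\beta$ is smooth in $Q$, bounded near the axis, and locally $L^2$ on $\overline Q\setminus K$.

On the axis $dZ=dy=*dW$, so $\vartheta$ restricts to zero. On the equator $W_z=0$, so $\vartheta$ restricts to $-dZ$.

### Step 4: An integral inequality

Let $\chi_\delta=\min\{1,\max(F,0)/\delta\}$. It has bounded support, and for small $\delta$ it is locally constant near $K$. Stokes' theorem gives

$$
\int_Qd\chi_\delta\wedge\vartheta+\int_Q\chi_\delta\,\Delta W=-\int_{z=0}\chi_\delta\,dZ , \tag{B3}
$$

with the equator oriented outward. No regularity of $Z$ is needed near $K$. There $d\chi_\delta=0$ and $Z=0$ on the equator, so $Z$ can be cut off without changing (B3).

Along the equator, $Z$ is absolutely continuous and vanishes for large $\rho$. By (B1), as $\delta\to0$ the right side of (B3) tends to

$$
-\int_{\{Z<0\}}dZ=\min\{Z(0,0),0\}\le0 .
$$

Insert (B2) on the left. The term containing $\beta$ is at most $2\int_{\{0<F<\delta\}}|\nabla F||\beta|$ in size, and this tends to zero. The two remaining terms are non-negative. Therefore

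$$
\int_{\{F>0\}}\Delta W=0,\qquad \lim_{\delta\to0}\frac1\delta\int_{\{0<F<\delta\}}W|\nabla F|^2=0 . \tag{B4}
$$

Suppose $\{F>0\}$ is non-empty. On it $d\vartheta=0$, by the first part of (B4). By (B2), $F$ then solves a linear homogeneous elliptic equation there, with coefficients locally bounded in $Q$.

Take a disc inside $\{F>0\}$ whose closure lies in $Q$ and touches $\{F=0\}$. Hopf's lemma gives $\nabla F\ne0$ at the point of contact. By the coarea formula, a neighbourhood of that point contributes a positive amount to the limit in (B4). This is a contradiction, so $F\le0$.

### Step 5: Conclusion

At $e_2$ we have $P=\lambda$, so $F\le0$ gives $R_2\le\lambda$. This holds for all but countably many $\lambda>R_1$ with $\operatorname{arccosh}(\lambda/R_1)>t$. Hence $t>0$ and

$$
\lambda_*:=R_1\cosh t\ge R_2 .
$$

Since $\kappa\ge t$, the first assertion follows.

On the outer equator, $Z=0$ and $W\le P$. As $X(\cdot,0)$ is non-increasing, $x=X(P,0)\le X(W,0)$. Equivalently, $u_t\le V(W,0)$.

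Let $\lambda\downarrow\lambda_*$. Both sides now tend to $t$ at infinity. Comparing their $1/\rho$ terms gives $m(t)\ge m_{\lambda_*}$. Therefore

$$
m\ge m(\kappa)\ge m(t)\ge\frac2\pi\sqrt{\lambda_*^2-R_1^2}\ge\frac2\pi\sqrt{R_2^2-R_1^2}.\qquad ∎
$$
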